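\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ddiv}{\operatorname{div}}

\begin{document}

\title[A product formula for quantized canonical cones]
{A product formula for the quantization of canonical cones of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Enriquez and Odesskii that the
regular pseudodifferential operators on a curve quantize the function algebra
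of its canonical cone. Each $n$-differential is lifted in one step, by a
product of $n$ inverses of first order operators built from differentials of
the third kind. The same formula works for every genus, every effective
divisor and every algebraically closed field of characteristic zero.
\end{abstract}

\maketitle

\subsection*{Introduction}

Let $C$ be a curve with canonical bundle $K$, and let $D$ be an effective
divisor. Enriquez and Odesskii proved that the Poisson algebra
$A^{(D)}=\bigoplus_{n\geq0}H^0(C,K(D)^{\otimes n})$ is quantized by an algebra
$B^{(D)}$ of formal pseudodifferential operators on $C$
(\cite{EO}, Theorem 2.1; see \cite{ER} for an application to integrable
systems). The substance of the theorem is that each element of
$H^0(C,K(D)^{\otimes n})$ is the symbol of an operator which is regular at all
points of $C$. We know of two earlier proofs of this:

(1) In \cite{EO}, Section 2.2, the coefficients of the operator are
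constructed one after another. Each must cancel the poles created by the
previous ones, which is possible by the Riemann--Roch theorem. In the language
of sheaves, one solves an infinite sequence of obstruction problems using the
vanishing of $H^1(C,K(D)^{\otimes i})$ for all $i\geq2$, and passes to the limit.

(2) For complex curves and $D=0$, Section 4 of \cite{EO} combines the
uniformization theorem with the $SL_2$-equivariant lifting of Cohen, Manin and
Zagier \cite{CMZ} (see \cite{DM} for an algebraic treatment of this lifting).

The aim of this paper is to write the operator down instead. Let $\al$ be a
nonzero rational differential and $X$ the dual vector field. To lift
$\omega=f\al^n$, cut its divisor of zeroes into $n$ parts of equal degree. This
prescribes the residues of $n-1$ differentials of the third kind $\eta_j$, and
the lift is
$$
\pa_X^{-1}\,(\pa_X-\eta_1/\al)^{-1}\cdots(\pa_X-\eta_{n-1}/\al)^{-1}\,f .
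$$
It is regular because, near any point, it telescopes into a product of $n$
regular operators. There is no recursion, no limit, no cohomology of the powers
of $K(D)$, and no distinction of cases according to $D$ or the genus. The only
global input is the existence of differentials of the third kind, whose short
proof we recall.

The algebra $B^{(D)}$ and the lift in the case $n=1$ are due to \cite{EO},
where products of such lifts are used for the projective line (Sections 3.2 and
5.3 there). Our other ingredients are also old. Writing an operator as a product
of conjugates of $\pa_X$ goes back to Frobenius. Differentials of the third kind
express the fact that line bundles of degree zero are flat \cite{Weil}.
Factorizations of an $n$-differential into twisted $1$-forms are familiar from
cyclic Higgs bundles \cite{Bar}. We have not seen these ideas applied to the
present problem.

Section \ref{sect:poisson} fixes the notation. Section \ref{sect:pseudo}
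contains the whole proof, including the formal preliminaries; it uses no result
of \cite{EO}, and its main step is Proposition \ref{prop:lift}. Sections
\ref{sect:example} and \ref{sect:final} give an example and some consequences.

\section{The Poisson algebra of a curve with a divisor} \label{sect:poisson}

Let $\kk$ be an algebraically closed field of characteristic zero. Let $C$ be a
smooth, connected, projective curve over $\kk$, of any genus $g$, with function
field $F$. Let $D=\sum_P\delta_PP$ be an effective divisor. We put
$$
A^{(D)}_n=\{\text{rational $n$-differentials }\omega\ |\
\ord_P\omega\geq-n\delta_P\text{ for all }P\},
$$
so that $A^{(D)}_n=H^0(C,K(D)^{\otimes n})$, and
$A^{(D)}=\bigoplus_{n\geq0}A^{(D)}_n$.

Throughout, $\al$ is a nonzero differential and $X$ is the dual vector field,
so $X(f)=df/\al$. The bracket of \cite{EO} is
\begin{equation} \label{bracket}
\{f\al^i,h\al^j\}=\big(j\,hX(f)-i\,fX(h)\big)\,\al^{i+j+1}
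\qquad(f,h\in F).
\end{equation}
The proof below shows in passing that it is a Poisson bracket on $A^{(D)}$,
independent of $\al$.

Let $B=B^0\supset B^1\supset\cdots$ be a filtered algebra such that
$\gr(B)=\bigoplus_nB^n/B^{n+1}$ is commutative. The commutator maps
$B^i\times B^j$ to $B^{i+j+1}$ and induces a Poisson bracket of degree $1$ on
$\gr(B)$. One says that $B$ is a \emph{quantization} of this graded Poisson
algebra.

\section{Quantization by products of first order operators} \label{sect:pseudo}

\subsection{The construction and the theorem}

For a field $R\supset\kk$ with a $\kk$-derivation $X$, let $\Psi(R,X)$ be the
algebra of formal pseudodifferential operators \cite{Adler,Manin}. Its elements
are the series $\sum_{i\leq m}a_i\pa_X^i$ with $a_i\in R$, and its associative
product is given by
\begin{equation} \label{leibniz}
\pa_X^i\,a=\sum_{r\geq0}\binom ir X^r(a)\,\pa_X^{i-r}\qquad(i\in\ZZ,\ a\in R).
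\end{equation}
It is complete for the filtration by the subspaces
$\Psi^n=\{\sum_{j\geq n}a_j\pa_X^{-j}\}$, $n\in\ZZ$. Every nonzero element is
invertible, by a geometric series. If $Y=uX$ with $u\in R^\times$, the rule
$\pa_Y\mapsto u\pa_X$ defines an isomorphism
$i_{Y,X}:\Psi(R,Y)\to\Psi(R,X)$ (Lemma \ref{lemma:change}).

For $P\in C$, let $\cO_P=\kk[[z]]$ and $\cK_P=\kk((z))$ be the completed local
ring and field, $z$ being a local coordinate. For $\delta\geq0$, put
$\theta=z^\delta\,d/dz$ and
$$
B_P^{(\delta)}=\Big\{\sum_{j\geq0}a_j\pa_\theta^{-j}\ \Big|\ a_j\in\cO_P\Big\}
\subset\Psi(\cK_P,\theta).
$$
Since $\theta$ preserves $\cO_P$, this is a closed subalgebra.

Let $X$ be a nonzero rational vector field. Laurent expansion of the
coefficients, followed by $i_{X,\theta}$, maps $\Psi(F,X)$ to
$\Psi(\cK_P,\theta)$. As in \cite{EO}, we let $B_X^{(D)}$ be the algebra of all
$T\in\Psi^0(F,X)$ whose image lies in $B_P^{(\delta_P)}$ for every $P$. It is
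filtered by its intersections with the $\Psi^n$.

\begin{thm}[Enriquez--Odesskii] \label{thm:main}
1) The filtered algebra $B_X^{(D)}$ is complete and does not depend on the
local coordinates. For nonzero rational vector fields $X$ and $Y$, the map
$i_{X,Y}$ restricts to an isomorphism of filtered algebras
$B_X^{(D)}\to B_Y^{(D)}$.

2) The algebra $\gr(B_X^{(D)})$ is commutative, and taking symbols gives an
isomorphism of graded Poisson algebras $\gr(B_X^{(D)})\to A^{(D)}$.

3) If $D\geq D'$, then $B_X^{(D')}\subset B_X^{(D)}$. This morphism of complete
filtered algebras quantizes the inclusion $A^{(D')}\subset A^{(D)}$.
\end{thm}

(In part 3 of Theorem 2.1 of \cite{EO}, the divisors $D$ and $D'$ are
interchanged by a misprint; compare Section 1.1 there.)

\subsection{Details of the proof}

\subsubsection{Changing the vector field}

Suppose that $T\equiv f\pa_X^{-i}$ modulo $\Psi^{i+1}$ and
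$T'\equiv h\pa_X^{-j}$ modulo $\Psi^{j+1}$. By (\ref{leibniz}),
\begin{equation} \label{leading}
\begin{aligned}
TT'&\equiv fh\,\pa_X^{-i-j}&&\bmod\Psi^{i+j+1},\\
[T,T']&\equiv\big(j\,hX(f)-i\,fX(h)\big)\,\pa_X^{-i-j-1}&&\bmod\Psi^{i+j+2}.
\end{aligned}
\end{equation}
(The first line gives $[\Psi^a,\Psi^b]\subset\Psi^{a+b+1}$, so only the leading
terms of $T$ and $T'$ contribute to the second.)

\begin{lemma} \label{lemma:change}
Let $Y=uX$ with $u\in R^\times$. There is a unique continuous algebra morphism
$i_{Y,X}:\Psi(R,Y)\to\Psi(R,X)$ which fixes $R$ and takes $\pa_Y$ to $u\pa_X$.
It is an isomorphism of filtered algebras.
\end{lemma}

\begin{proof}
Put $y=u\pa_X$. The only candidate is $\sum a_i\pa_Y^i\mapsto\sum a_iy^i$. Let
$\ell$ and $\rho$ be left and right multiplication by $y$. They commute, and by
(\ref{leading}) the operator $(\ell-\rho)\rho^{-1}$ maps $\Psi^n$ to
$\Psi^{n+1}$. So the binomial expansion
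$\ell^i=\sum_{r\geq0}\binom ir\rho^{i-r}(\ell-\rho)^r$ holds for all $i\in\ZZ$.
Apply it to $a\in R$. Since $[y,a]=Y(a)$, we get (\ref{leibniz}) with $(Y,y)$ in
place of $(X,\pa_X)$, so the candidate is multiplicative. Since
$y^{-n}\equiv u^{-n}\pa_X^{-n}$ modulo $\Psi^{n+1}$, it is bijective on each
$\Psi^n/\Psi^{n+1}$, hence a filtered isomorphism by completeness.
\end{proof}

A continuous morphism out of $\Psi(R,Y)$ is determined by its values on $R$ and
$\pa_Y$. So the $i_{Y,X}$ are transitive and commute with Laurent expansion. We
treat them as identifications, and get algebras
$$
\Psi(F)\subset\Psi(\cK_P),\qquad\text{in which }\ \pa_{uX}=u\pa_X .
$$
For $T=a\pa_X^{-n}+\cdots\in\Psi^n$ and for a differential $\beta$, both
rational or both local, we put
$$
\sigma_n(T)=a\al^n\quad\text{(the \emph{symbol} of $T$)},\qquad
I(\beta)=\pa_X^{-1}\cdot(\beta/\al).
$$
Neither changes when $(X,\al)$ is replaced by $(uX,\al/u)$.

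\begin{lemma} \label{lemma:local}
$B_P^{(\delta)}$ is the smallest closed subalgebra of $\Psi(\cK_P)$ containing
$\cO_P$ and the $I(\beta)$ for all $\beta\in\cK_P\,dz$ with
$\ord_P\beta\geq-\delta$.
\end{lemma}

\begin{proof}
These $\beta$ are the $bz^{-\delta}dz$ with $b\in\cO_P$, and
$I(bz^{-\delta}dz)=\pa_\theta^{-1}b$. So all the listed elements lie in
$B_P^{(\delta)}$. They include $\cO_P$ and $\pa_\theta^{-1}$, which generate a
dense subalgebra of it.
\end{proof}

\subsubsection{The product formula}

We use the following classical fact.

\begin{lemma} \label{lemma:third}
If $\sum_Pm_PP$ is a divisor of degree zero, there is a rational differential
$\eta$ with at most simple poles and with $\res_P\eta=m_P$ for all $P$.
\end{lemma}

\begin{proof}
By additivity it suffices to treat $P-Q$ with $P\neq Q$. The Riemann--Roch
theorem gives $h^0(K(P+Q))=g+1>h^0(K)$, so some section of $K(P+Q)$ has a pole.
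Its residues at $P$ and $Q$ are then not both zero, and they add up to zero by
the residue theorem (for both theorems, see \cite{Serre}, Chapter II). A
multiple of this section is the required $\eta$.
\end{proof}

\begin{prop} \label{prop:lift}
Let $n\geq1$, and let $\omega=f\al^n$ be a nonzero element of $A_n^{(D)}$. There
are rational differentials $\eta_1,\ldots,\eta_{n-1}$ such that
\begin{equation} \label{formula}
T=\pa_X^{-1}\,(\pa_X-\eta_1/\al)^{-1}\cdots(\pa_X-\eta_{n-1}/\al)^{-1}\,f
\end{equation}
belongs to $B_X^{(D)}$. This operator lies in $\Psi^n$, and $\sigma_n(T)=\omega$.
\end{prop}

\begin{proof}
Put $Z=\ddiv(\al)+D$. The divisor $\ddiv(f)+nZ=\ddiv(\omega)+nD$ is effective of
degree $n\deg Z$. Distribute its points, counted with multiplicity, into $n$
effective divisors $E_1,\ldots,E_n$ of degree $\deg Z$. The divisors
$$
G_j=E_1+\cdots+E_j-jZ\qquad(0\leq j\leq n)
$$
have degree zero, with $G_0=0$ and $G_n=\ddiv(f)$. For $0<j<n$, let $\eta_j$ be
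a differential given by Lemma \ref{lemma:third} for $G_j$. By (\ref{leading}),
$T$ lies in $\Psi^n(F)$ and has symbol $\omega$.

Fix a point $P$, and let $m_j\in\ZZ$ be its multiplicity in $G_j$. For $0<j<n$,
write $\eta_j=m_j\,dz/z+dh_j$ with $h_j\in z\kk[[z]]$, which is possible in
characteristic zero, and put $v_j=z^{m_j}\exp(h_j)\in\cK_P^\times$. Then
$\eta_j=dv_j/v_j$, so
$$
\pa_X-\eta_j/\al=v_j\,\pa_X\,v_j^{-1}.
$$
Put also $v_0=1$ and $v_n=f$, so that $\ord_Pv_j=m_j$ for $0\leq j\leq n$. In
$\Psi(\cK_P)$, formula (\ref{formula}) becomes
$$
T=\pa_X^{-1}\,\frac{v_1}{v_0}\;\pa_X^{-1}\,\frac{v_2}{v_1}\cdots
\pa_X^{-1}\,\frac{v_n}{v_{n-1}}
=I(\beta_1)\cdots I(\beta_n),\qquad\beta_j=\frac{v_j}{v_{j-1}}\,\al .
$$
The order of $\beta_j$ is the multiplicity of $P$ in
$G_j-G_{j-1}+\ddiv(\al)=E_j-D$, which is at least $-\delta_P$. By Lemma
\ref{lemma:local}, each $I(\beta_j)$ lies in $B_P^{(\delta_P)}$, and therefore
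so does $T$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

\emph{(a) Independence of the choices.} Under our identifications, $B_X^{(D)}$
is the subalgebra
$$
B^{(D)}=\{T\in\Psi^0(F)\ |\ T\in B_P^{(\delta_P)}\text{ for all }P\}.
$$
This description does not involve $X$, and by Lemma \ref{lemma:local} it does
not involve the local coordinates. The conditions on $T$ are closed, so
$B^{(D)}$ is complete. This proves 1).

\emph{(b) The symbol map.} By (\ref{leading}) and (\ref{bracket}), the maps
$\sigma_n$ embed $\gr(B^{(D)})$ in the commutative algebra
$\bigoplus_{n\geq0}F\al^n$, respecting products and brackets. An element
$T\in B^{(D)}\cap\Psi^n$ has an expansion $\sum_{j\geq n}a_j\pa_\theta^{-j}$ at
$P$ with $a_j\in\cO_P$, so $\sigma_n(T)=a_n(z^{-\delta_P}dz)^n$. Hence the image
is contained in $A^{(D)}$. It contains $A_0^{(D)}=\kk$, and it contains
$A_n^{(D)}$ for $n\geq1$ by Proposition \ref{prop:lift}. This proves 2).

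\emph{(c) Change of the divisor.} By Lemma \ref{lemma:local}, $B_P^{(\delta)}$
increases with $\delta$, so $B^{(D')}\subset B^{(D)}$ for $D'\leq D$. Both
algebras take their filtration and their symbol map from $\Psi(F)$. This proves
3). \qed

\section{An example: hyperelliptic curves of genus $3$} \label{sect:example}

Let $C$ be the curve $y^2=p_1(x)p_2(x)$, where $p_1,p_2$ are quartics whose
product has simple roots. Take $D=0$, $\al=dx/y$ and $X=y\,d/dx$, so that
$Z=2(\infty_++\infty_-)$. The regular quadratic differential $\omega=y\al^2$ is
odd under the hyperelliptic involution, while products of two regular
differentials are even. So $\omega$ cannot be lifted by sums of products
$I(\beta)I(\beta')$ with $\beta,\beta'\in H^0(C,K)$.

The zeroes of $\omega$ are the eight Weierstrass points. Let $E_j$ consist of
the four lying over the roots of $p_j$. Then $G_1=\frac12\ddiv(p_1)$, so we may
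take $\eta_1=dp_1/(2p_1)$, and (\ref{formula}) gives the regular operator
$$
T=\pa_X^{-1}\Big(\pa_X-\frac{y\,p_1'(x)}{2p_1(x)}\Big)^{-1}y .
$$
Near any point, $T=I(dx/\sqrt{p_2})\,I(dx/\sqrt{p_1})$, for square roots whose
product is $y$. The two factors are regular but defined only up to a common
sign, which cancels in the product.

\section{Concluding remarks} \label{sect:final}

\subsection{Quantization without completion}

The operator (\ref{formula}) is the inverse of a rational differential operator
of order $n$. So it lies in the skew field $Q\subset\Psi(F)$ generated by $F$
and $\pa_X$. Step (b) then applies unchanged to $B^{(D)}\cap Q$, and shows that
this subalgebra is already a quantization of $A^{(D)}$. This strengthens
Theorem \ref{thm:main}: fractions of differential operators suffice.

\subsection{Coverings}

Let $\varphi:C\to C'$ be a covering with ramification indices $\nu_P$. Let
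$D'=\sum_{P'}\delta'_{P'}P'$ be an effective divisor on $C'$ such that
$\delta_P\geq\nu_P\delta'_{\varphi(P)}-\nu_P+1$ for all $P$. If $X'$ is dual to
$\al'$ and $X$ to $\varphi^*\al'$, then $\varphi^*$ intertwines $X'$ and $X$. So
it induces continuous morphisms of the algebras $\Psi$, both rational and local.
These commute with symbols and take $I(\beta)$ to $I(\varphi^*\beta)$. Since
$\ord_P\varphi^*\beta=\nu_P\ord_{\varphi(P)}\beta+\nu_P-1$, Lemma
\ref{lemma:local} shows that $\varphi^*$ maps $B^{(D')}$ to $B^{(D)}$. This
recovers the functoriality statement of \cite{EO}, Proposition 2.1.

\subsection{Dependence on choices}

The lift (\ref{formula}) depends on the $E_j$ and the $\eta_j$, and is not
linear in $\omega$. A linear lifting is obtained by applying it to a basis of
each $A_n^{(D)}$. We do not address the further topics of \cite{EO} which are
not part of Theorem \ref{thm:main}, such as twisting by generalized line bundles
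or liftings given by differential operators.

\end{document}
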